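\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,tabularx,float,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\range}[1]{\mathbb{N}_{<#1}}
\newcommand{\nh}{\tilde h}
\newcommand{\Hist}{\textnormal{\textsc{Hist}}}
\newcommand{\Record}{\textnormal{\textsc{Record}}}
\newcommand{\Noise}{\textnormal{\textsc{Noise}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\clamp}{clamp}
\DeclareMathOperator{\round}{round}

\title{Pure Differentially Private Sparse Histograms\\
in Deterministic Linear Time: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

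\begin{document}
\maketitle

\begin{abstract}
Kerschbaum, Lee and Wu proved that a sparse histogram of $n$ participants can
be released with pure differential privacy and optimal $\ell_\infty$ error in
worst-case $O(n)$ time on a Word-RAM. We give a short proof of their theorem,
using a different algorithm. It generates a fixed number of independent
\emph{records}, each a randomized label paired with a noisy count, and a record
of count zero carries no trace of its item. Privacy follows by multiplying one
inequality over the records. The noise is the number of leading zeros of a
random string, and all grouping is done by radix sort.
\end{abstract}

\section{Introduction}

Differential privacy~\cite{DMNS06} limits how much one person's data can
influence the distribution of a published result. Histograms are its standard
test case. Each of $n$ participants holds an item from a domain of size $d$, and
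the task is to estimate how many participants hold each item. Perturbing every
count with Laplace noise gives maximum error $O(\frac1\eps\ln d)$, which is the
best possible order under pure privacy~\cite{HT10,BBKN14,BV19}.

\paragraph{Large Domains and Finite Machines.}
That solution takes time proportional to $d$, which may be exponentially larger
than the input. It also relies on ideal noise, and real samplers can leak
through rounding~\cite{Mir12} or through their running time~\cite{JMRO22}. One
therefore wants a sparse output, computed from fair coins with integer
arithmetic in a fixed number of steps.

\paragraph{The Linear-Time Theorem.}
Balcer and Vadhan~\cite{BV19} met these requirements in time $\tilde O(n^2)$.
Kerschbaum, Lee and Wu~\cite{KLW26} reduced the time to $O(n)$, and theirs is the
only earlier proof of this bound that we know. It has four substantial parts:
a case analysis of how the support changes between neighboring inputs, a
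table-based discrete Laplace sampler, a procedure for drawing a random subset of
prescribed size, and a dictionary whose failures need their own privacy argument.

\begin{quote}
\emph{\underline{Question}: How much of this machinery does the theorem need?}
\end{quote}

\subsection{Our Contributions}

We prove the theorem with three short lemmas in place of these four parts.

\begin{theorem}[Informal version of Theorem~\ref{thm:main}]
There is an $\eps$-differentially private algorithm that, given $n$ items from a
domain of size $d$, runs in worst-case $O(n)$ time and outputs a histogram with
at most $n$ nonzero entries and $\ell_\infty$ error $O(\frac1\eps\ln d)$ with
high probability.
\end{theorem}

Theorem~\ref{thm:main} implies the main theorem of~\cite{KLW26} over its whole
parameter range, with one algorithm for dense and sparse domains and for small
and large $\eps$. Table~\ref{tab:compare} compares the proofs. Ours uses no
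result of~\cite{KLW26}. Besides radix sort, it imports only three classical
algorithmic facts, none of which concerns privacy. We do not revisit the circuit
construction or the general-purpose sampler of that paper.

\begin{table}[ht]
\centering\small
\begin{tabularx}{\textwidth}{lXX}
\toprule
Task & Kerschbaum, Lee and Wu~\cite{KLW26} & This paper\\
\midrule
Hiding the support & Four cases, comparing conditional laws of a padded set
  & One inequality for one record (Lemma~\ref{lem:record})\\
\addlinespace
Noise & Alias tables, high-precision exponentials, two decompositions
  & Leading zeros of a random string (Lemma~\ref{lem:noise})\\
\addlinespace
Padding & Sampling without replacement, Poisson approximation
  & Independent uniform labels, with nothing to analyze\\
\addlinespace
Counting & Backyard cuckoo hashing, a timeout, extra privacy accounting
  & Radix sort, private for every hash function (Lemma~\ref{lem:margin})\\
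\bottomrule
\end{tabularx}
\caption{The ingredients of the two proofs.}
\label{tab:compare}
\end{table}

\paragraph{Technical Overview.}
Each item that occurs in the data gets one record, and blank records bring the
total to $\min\{n,d\}$. A record shows its true item only if a noisy count passes
a threshold. Otherwise it shows a uniformly random item. A blank record is
therefore distributed exactly like a record of count zero for \emph{any} item.
So the records of two neighboring inputs can be matched one to one even when the
supports differ, and it is enough to compare two matched records.

We scale the counts by about $\eps$ and round them at random, as
in~\cite{ALP21}. After this step the noise only has to hide a unit change up to
a factor of $2$, which fair coins do directly.

\paragraph{Organization.}
Section~\ref{sec:problem} fixes the model and Section~\ref{sec:prelim} lists the
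tools. Section~\ref{sec:main} gives the algorithm and proves the theorem. The
three lemmas are proved in Appendices~\ref{app:noise} and~\ref{app:proofs}.
Appendix~\ref{app:related} discusses related work and the origin of each idea.

\section{Problem Description}\label{sec:problem}

\paragraph{Notation.}
We write $\range{N}=\{0,\dots,N-1\}$ and $\log=\log_2$. The set of nonzero
coordinates of a vector $v$ is $\supp v$, and $\|v\|_0=|\supp v|$.

\paragraph{Computational Model.}
As in~\cite{KLW26}, we use the Word-RAM with $\omega$-bit words. Arithmetic,
bitwise operations, memory accesses and drawing a uniform word each cost one
step. The integers $n$ and $d$, and the numerator and denominator of $\eps$, have
$O(\omega)$ bits. \emph{Deterministic time} $T$ means at most $T$ steps for every
input and every outcome of the coins. Such an algorithm can be padded so that it
always takes the same number of steps.

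\subsection{Differentially Private Histogram}

A dataset is a sequence of $n$ items from $\range d$. Its histogram $h$ has
$h[i]$ equal to the number of occurrences of $i$. An estimate $\nh$ is output as
a list of pairs $(i,\nh[i])$ with distinct items, and unlisted entries are zero.

\paragraph{Privacy Guarantee.}
Two datasets are \emph{neighbors} if one arises from the other by replacing a
single item.

\begin{definition}
Distributions $P,Q$ on a finite set are \emph{$\rho$-close} if
$P(o)\le\rho\,Q(o)$ and $Q(o)\le\rho\,P(o)$ for every outcome $o$. An algorithm
is \emph{$\eps$-DP} if its output distributions on any two neighbors are
$e^\eps$-close.
\end{definition}

Closeness survives applying the same randomized map to both sides. The factors
$\rho$ multiply along a chain of comparisons and over independent components.

\paragraph{Utility Guarantee.}
An estimate $\nh$ is \emph{$(\alpha,\beta)$-accurate} if
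$\Pr[\|\nh-h\|_\infty\ge\alpha]\le\beta$.

\section{Preliminaries}\label{sec:prelim}

The \emph{randomized rounding} of a real $x$ is $\lfloor x\rfloor+1$ with
probability $x-\lfloor x\rfloor$, and $\lfloor x\rfloor$ otherwise. If $x=u/s$
with $u$ an integer and $s$ a power of two, it is sampled exactly as
$\lfloor(u+U)/s\rfloor$, with $U$ uniform in $\range s$.

\begin{fact}[Multiplicative hashing~\cite{DHKP97}]\label{fact:hash}
Let $1\le\ell\le b$, let $a$ be a uniform odd element of $\range{2^b}$, and put
$f(i)=\lfloor(ai\bmod 2^b)/2^{b-\ell}\rfloor$. Then
$\Pr[f(i)=f(j)]\le2^{1-\ell}$ for all distinct $i,j\in\range{2^b}$.
\end{fact}

\begin{fact}[Majority vote~\cite{BM91}]\label{fact:majority}
If some item fills more than half of a list, two scans of the list find that
item and its multiplicity. Otherwise they report that there is none.
\end{fact}

\begin{fact}[Leading zeros~\cite{FW93}]\label{fact:msb}
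The number of leading zeros of an $O(\omega)$-bit string can be computed in
$O(1)$ steps, using a fixed number of constants that depend only on $\omega$.
\end{fact}

\section{Differentially Private Sparse Histograms}\label{sec:main}

\begin{theorem}\label{thm:main}
There is a universal constant $c\ge2$ for which the following holds. Fix an
integer $\kappa\ge1$. For all $n,d\ge2$ and rational $\eps>0$, the algorithm
$\Hist$ outputs $\nh\in\{0,\dots,n\}^d$ with $\|\nh\|_0\le n$ and satisfies:
\begin{itemize}
\item[$\triangleright$] \textbf{Privacy Guarantee:} $\Hist$ is $\eps$-DP.
\item[$\triangleright$] \textbf{Utility Guarantee:} For every
$\beta\in[n^{-\kappa},1]$, the output is
$\bigl(\frac c\eps\ln\frac d\beta,\ \beta\bigr)$-accurate.
\item[$\triangleright$] \textbf{Running Time:} $\Hist$ uses deterministic time
$O(n)$ and $O(n)$ words of memory. Only these two bounds have constants that
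depend on $\kappa$.
\end{itemize}
\end{theorem}

\paragraph{Remark.}
Theorem~4.1 of~\cite{KLW26} has two more parameters, an integer $k\ge1$ and a
rational $\gamma\in(n^{-O(1)},1)$. It asserts privacy
$\max\{\frac{3\eps}2+\frac1{k+1},2\eps\}$, time $O(n+k)$, sparsity $O(n)$, and the
accuracy above for all $\beta\ge2\eps\gamma$. The first three claims are immediate
from Theorem~\ref{thm:main}. For the last, choose $\kappa$ with
$\gamma\ge n^{1-\kappa}$. If $\eps\ge1/n$, then $2\eps\gamma\ge n^{-\kappa}$. If
$\eps<1/n$, the error is always at most
$n<\frac1\eps\le\frac c\eps\ln\frac d\beta$. The cases we exclude are trivial: for
$d=1$ the histogram is public, and for $n=1$ there is no admissible $\gamma$.

The expected error follows as well. For $u\ge0$, the error reaches
$\frac c\eps(\ln d+u)$ with probability at most $e^{-u}+n^{-\kappa}$, and it never
exceeds $n$. Integrating gives
\[
  \mathbb E\,\|\nh-h\|_\infty\le\tfrac c\eps(\ln d+1)+n^{1-\kappa}.
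\]
With a suitable $\kappa$ this is $O(\frac1\eps\ln d)$ whenever
$\eps\le n^{O(1)}$. That range contains every $\eps$ for which the condition
$\beta\ge2\eps\gamma$ of~\cite{KLW26} allows some $\beta<1$.

\subsection{Overview of \texorpdfstring{$\Hist$}{Hist}}

\paragraph{Parameters.}
We may assume that $d$ is a power of two: enlarge the domain, and delete the
added items from the output. This at most doubles $\ln(d/\beta)$. Set
\[
  m=\min\{n,d\},\qquad \tau=\log d+2,\qquad
  \ell=\lceil\log(16n^{\kappa+2})\rceil .
\]
Let $\theta\in(\eps/24,\eps/12]$ be a power of two, possibly with negative
exponent. Let $N$ be the least power of two with
$N\ge\max\{\theta n+1,\ 8dn^\kappa\}$.

\paragraph{Noise.}
Our only noise source is the following procedure, which does not use $\eps$. It
is given in Appendix~\ref{app:noise}.

\begin{lemma}[Noise]\label{lem:noise}
There is a randomized map $\Noise:\range N\to\range N$, computable in
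deterministic time $O(1)$, such that:
\begin{enumerate}
\item[(a)] every output has positive probability, and $\Noise(r)$ and
$\Noise(r+1)$ are $2$-close;
\item[(b)] $\Pr[\,|\Noise(r)-r|>t\,]\le2^{-t}+1/N$ for every integer $t\ge0$.
\end{enumerate}
\end{lemma}

\paragraph{Records.}
Publishing only the items whose noisy counts pass a threshold fails to give pure
privacy, because an item of count one may be named while an item of count zero
never is. The procedure $\Record$ in Algorithm~\ref{alg:hist} repairs this. A
record that fails the test is still published, but under a uniformly random
label. We call such a record \emph{stray}, and the others \emph{faithful}. A
stray record almost always comes from a small count, so its value is small and
does little harm to the item it lands on.

\paragraph{Margins.}
To count in linear time, we hash items to $\ell$-bit \emph{fingerprints} and sort
those. Collisions must not affect privacy, so we use the following substitute for
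$h$. Given the hash function $f$, let $B[i]$ be the number of participants whose
item has fingerprint $f(i)$. The \emph{margin} of $i$ is
\[
  g[i]=\max\{0,\ 2h[i]-B[i]\}.
\]
It is positive exactly when $i$ holds a strict majority of the participants with
its fingerprint. Since $B[i]\ge h[i]$, we have $g\le h$, and so $\|g\|_0\le m$ and
$\theta g[i]\le N-1$. If $f$ is injective on $\supp h$, then $g=h$.

\begin{algorithm}[ht]
\caption{Private sparse histogram}\label{alg:hist}
\begin{algorithmic}[1]
\Procedure{Record}{$i,x$} \Comment{item $i$, scaled count $x\in[0,N-1]$}
  \State $r\gets$ randomized rounding of $x$
  \State independently draw $y\gets\Noise(r)$, $y'\gets\Noise(r)$, and $V$
         uniform in $\range d$
  \If{$r>0$ and $y'>\tau$} \Return $(i,y)$ \Comment{faithful}
  \Else{} \Return $(V,y)$ \Comment{stray; a record is a pair (label, value)}
  \EndIf
\EndProcedure
\Statex
\Procedure{Hist}{dataset}
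  \State draw $f$ as in Fact~\ref{fact:hash} with $b=\log d+\ell$, and compute the
         nonzero margins $g[i]$ \label{line:margins}
  \State call $\Record(i,\theta g[i])$ for each $i\in\supp g$, and call
         $\Record(0,0)$ another $m-\|g\|_0$ times \label{line:records}
  \For{each fingerprint of a record's label, in increasing order}
         \label{line:group}
    \State among these records take $(j,y)$ with the largest $y$, breaking ties by
           the largest $j$
    \State output $\nh[j]=\min\{n,\round(y/\theta)\}$
           \Comment{nearest integer, ties upward} \label{line:output}
  \EndFor
\EndProcedure
\end{algorithmic}
\end{algorithm}

\subsection{Proof of Theorem~\ref{thm:main}}

The output has at most $m\le n$ entries, all in $\{0,\dots,n\}$. We verify the
three guarantees in turn.

\subsubsection{Privacy Guarantee}

We use two lemmas, both proved in Appendix~\ref{app:proofs}.

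\begin{lemma}[Records]\label{lem:record}
The distribution of $\Record(i,0)$ does not depend on $i$. For all
$x,x'\in[0,N-1]$, the distributions of $\Record(i,x)$ and $\Record(i,x')$ are
$e^{3|x-x'|}$-close.
\end{lemma}

The idea is that at count one the true label passes the test with probability at
most $1/d$, and a uniform label already hits it that often.

\begin{lemma}[Margins]\label{lem:margin}
For every $f$, the margin vectors $g,g'$ of two neighbors satisfy
$\|g-g'\|_1\le4$.
\end{lemma}

Fix $f$. The output list, including its order, is then a function of the
\emph{multiset} of records. Let $R(g)$ be the distribution of the multiset that
Line~\ref{line:records} produces from a vector $g$.

Suppose first that $g\le g'$ coordinatewise. By the first part of
Lemma~\ref{lem:record}, we can generate $R(g)$ by calling
$\Record(i,\theta g[i])$ for each $i\in\supp g'$ and $\Record(0,0)$ another
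$m-\|g'\|_0$ times. These independent calls match those for $g'$ one to one.
Multiplying the bound of Lemma~\ref{lem:record} over them shows that
\begin{equation}\label{eq:close}
  R(g)\ \text{ and }\ R(g')\ \text{ are }\ e^{3\theta\|g-g'\|_1}\text{-close}.
\end{equation}
For general $g,g'$, compare each with their coordinatewise minimum. The two
$\ell_1$ distances add up to $\|g-g'\|_1$, so \eqref{eq:close} still holds. For
neighbors, Lemma~\ref{lem:margin} bounds the factor by $e^{12\theta}\le e^\eps$.
Since $f$ is drawn independently of the data, $\Hist$ is $\eps$-DP.

\subsubsection{Utility Guarantee}

Let $\beta\in[n^{-\kappa},1]$ and $t=\lceil\log(4d/\beta)\rceil$. Imagine that the
$m$ random labels $V$ are drawn in advance, and let $S$ consist of these labels
and $\supp h$. Then $S$ is independent of $f$, and $|S|\le2n$. Consider two events.
\begin{itemize}
\item[$\triangleright$] \emph{$f$ is injective on $S$.} By Fact~\ref{fact:hash},
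this fails with probability at most $2n^2\cdot2^{1-\ell}\le\beta/4$.
\item[$\triangleright$] \emph{All $2m$ calls to $\Noise$ err by at most $t$.} By
Lemma~\ref{lem:noise}(b), this fails with probability at most
$2d(2^{-t}+1/N)\le\beta/2+\beta/4$.
\end{itemize}
Assume that both hold. Then $g=h$, and distinct labels have distinct fingerprints.
Hence $\nh[j]=\min\{n,\round(Y[j]/\theta)\}$, where $Y[j]$ is the largest value of
a record labeled $j$, or $0$ if there is no such record.

Put $\Delta=\tau+2t+1$. A faithful record has $|y-x|\le t+1\le\Delta$. A stray
record has $r=0$ or $r\le y'+t\le\tau+t$, so both its input $x$ and its value $y$
are at most $\Delta$.

It follows that every record labeled $j$ has value at most $\theta h[j]+\Delta$.
If $j$ has a faithful record, then $Y[j]\ge\theta h[j]-\Delta$. If it has none,
then $\theta h[j]\le\Delta$, and the same inequality holds because $Y[j]\ge0$.
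Thus $|Y[j]-\theta h[j]|\le\Delta$ for all $j$.

Rounding to the nearest integer at most doubles the distance to the integer
$h[j]$, and capping at $n$ does not increase it. Since
$\Delta\le3\log\frac d\beta+9\le12\log\frac d\beta$, with probability at least
$1-\beta$ we have
\[
  \|\nh-h\|_\infty\le\frac{2\Delta}\theta<\frac{576}\eps\log\frac d\beta .
\]

\subsubsection{Running Time}

All numbers have $O(\omega)$ bits, and the parameters are computed in $O(1)$ steps
using Fact~\ref{fact:msb}. Every random choice, including the rounding of
$\theta g[i]$, is made exactly with a fixed number of fair bits.

Fingerprints have $O(\kappa\log n)$ bits. Radix sort with $\lceil\log n\rceil$-bit
digits therefore sorts $n$ of them in $O(\kappa)$ passes, each using $O(n)$ time
and space. Line~\ref{line:margins} sorts the dataset by fingerprint and applies
Fact~\ref{fact:majority} to each group. Line~\ref{line:records} takes $O(1)$ steps
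per record by Lemma~\ref{lem:noise}. Lines~\ref{line:group}--\ref{line:output} are
one more sort and a scan. These bounds hold for every $f$ and every outcome of the
coins. \qed

\appendix

\section{A Constant-Time Noise Sampler}\label{app:noise}

Let $\clamp(z)$ denote the point of $\range N$ nearest to the integer $z$.

\begin{algorithm}[H]
\caption{$\Noise(r)$, for $r\in\range N$}
\begin{algorithmic}[1]
\State with probability $1/N$, \Return a uniform element of $\range N$
\State $G\gets$ the number of leading zeros of a uniform string of $L=2\log N$ bits
\State $Z\gets G$ or $Z\gets-1-G$, with probability $1/2$ each
\State \Return $\clamp(r+Z)$
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Lemma~\ref{lem:noise}]
The time bound follows from Fact~\ref{fact:msb}.

(a) We have $\Pr[G=u]=2^{-u-1}$ for $0\le u<L$, and $\Pr[G=L]=2^{-L}=N^{-2}$. So $Z$
is supported on the integers from $-L-1$ to $L$, adjacent points of this interval
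have masses within a factor of $2$, and each endpoint has mass below $N^{-2}$.
Shifting the interval by one leaves a single endpoint unmatched. Therefore, if
$|r-r'|=1$,
\[
  \Pr[\clamp(r+Z)=y]\le2\Pr[\clamp(r'+Z)=y]+N^{-2}.
\]
The first line of the procedure gives every $y$ mass $N^{-2}$, which absorbs the
last term:
\begin{align*}
  \Pr[\Noise(r)=y]&=(1-\tfrac1N)\Pr[\clamp(r+Z)=y]+N^{-2}\\
  &\le2(1-\tfrac1N)\Pr[\clamp(r'+Z)=y]+2N^{-2}=2\Pr[\Noise(r')=y].
\end{align*}

(b) Unless the first line returns, the error is at most $|Z|\le G+1$. Finally,
$\Pr[G\ge t]\le2^{-t}$.
\end{proof}

\section{Proofs for Section~\ref{sec:main}}\label{app:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:record}]
At $x=0$ the record is $(V,\Noise(0))$, whatever $i$ is.

Next we show that $\Record(i,r)$ and $\Record(i,r+1)$ are $4$-close for integers
$r$. If $r\ge1$, both are the same function of the independent variables
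$y,y',V$, so Lemma~\ref{lem:noise}(a) gives the factor $2\cdot2$. For $r=0$, note
that Lemma~\ref{lem:noise}(b) with $t=\log d+1$ gives
\[
  p:=\Pr[\Noise(1)>\tau]\le\frac1{2d}+\frac1N\le\frac1d .
\]
So $\Record(i,1)$ has label $j$ with probability
$\frac{1-p}d+p\cdot\mathbf 1[j=i]\in[\frac1{2d},\frac2d]$, which is within a factor
of $2$ of uniform. The value is independent of the label and contributes another
factor of $2$.

Now fix an outcome $o$ and let $\varphi(x)=\Pr[\Record(i,x)=o]$. This is positive,
since $y'=0$ and every value of $(V,y)$ can occur. By the definition of randomized
rounding, $\varphi$ is linear on each interval $[r,r+1]$. Its two end values are
within a factor of $4$, so inside that interval
\[
  |\varphi'(x)|=|\varphi(r+1)-\varphi(r)|
  \le3\min\{\varphi(r),\varphi(r+1)\}\le3\varphi(x).
\]
Hence $\ln\varphi$ is $3$-Lipschitz on $[0,N-1]$, as claimed.
\end{proof}

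\begin{proof}[Proof of Lemma~\ref{lem:margin}]
Insert one copy of an item $j$ into any dataset. This raises $2h[j]-B[j]$ by one,
lowers $2h[i]-B[i]$ by one for the other items $i$ with fingerprint $f(j)$, and
changes nothing else. At most one of those other items had a positive margin,
because a strict majority is unique. So $g$ moves by at most $2$ in $\ell_1$. Two
neighbors are each one insertion away from a common dataset.
\end{proof}

\section{Related Work}\label{app:related}

\subsection{Differentially Private Sparse Histograms}

Thresholding the noisy nonzero counts is due to Korolova et al.~\cite{KKMN09} and
Bun, Nissim and Stemmer~\cite{BNS19}, and gives approximate privacy. Cormode et
al.~\cite{CPST12} obtain pure privacy by also simulating the zero counts that
would pass the threshold. Balcer and Vadhan~\cite{BV19} simulate the largest noisy
counts in strict polynomial time.

The closest work is that of Kerschbaum, Lee and Wu~\cite{KLW26}. The theorem is
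theirs, and so is the plan of selecting items by a threshold, padding to a fixed
length with random items, and using separate noise for the published counts. They
pad a \emph{set} with distinct items and then measure each chosen item again. We
pad each record separately, allow labels to repeat, and never look up the count of
a random label. This independence is what shortens the privacy proof.

Replacing a label by a uniform one is randomized response~\cite{War65}, here with
a truth probability that depends on the count. Hiding data in an unordered
collection of uniform messages is familiar from the shuffle model~\cite{BBGN19},
although we use no amplification theorem.

\subsection{Noise Generation}

The sampler is a base-two variant of the geometric mechanism~\cite{GRS09}. Mixing
in a uniform output to repair truncation is the device of Balcer and
Vadhan~\cite{BV19}, also used in~\cite{KLW26}. Ilvento~\cite{Ilv20} advocates base
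two for exact implementations, and Ratliff and Vadhan~\cite{RV25} sample censored
dyadic geometric noise with finitely many fair coins. The reduction to a constant
privacy parameter by scaling and randomized rounding, with the interpolation
argument that ends the proof of Lemma~\ref{lem:record}, is adapted from
Aum\"uller, Lebeda and Pagh~\cite{ALP21}.

\subsection{Counting in Linear Time}

Grouping duplicates by hashing and then radix sorting goes back to Dietzfelbinger
et al.~\cite{DHKP97}. Margins are an order-independent relative of the counter in
the Boyer--Moore algorithm~\cite{BM91}. Lebeda and T\v{e}tek~\cite{LT24} exploit
the low sensitivity of such counters, in the Misra--Gries sketch, to release
private histograms of streams.

\end{document}
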